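\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\W}{\mathbf W}
\newcommand{\E}{\mathbf E}
\newcommand{\V}{\mathbf V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The critical $p$-Laplace equation on manifolds\\ with Ricci curvature of variable sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
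\maketitle

\begin{abstract}
We prove an Obata-type integral identity for positive solutions of the critical $p$-Laplace equation, $1<p<n$, on complete manifolds whose Ricci curvature may change sign. No bound on the energy or on the size of the solution is assumed. Under volume and Poincar\'e conditions on a sequence of annuli, the manifold is Euclidean and the solution $u$ is a bubble as soon as one weighted integral of $\Ric(\nabla u,\nabla u)$ is nonnegative. This contains the known rigidity theorem for $\Ric\ge0$. We also obtain a universal local estimate, a nonexistence theorem for manifolds with positive scalar curvature and some negative Ricci curvature, and an example showing that completeness alone does not suffice.
\end{abstract}

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth, connected, complete and noncompact Riemannian manifold without boundary, $1<p<n$, and $p_S=np/(n-p)$. If $\Ric\ge0$, the Lane--Emden equation $-\Delta_pu=u^\alpha$ has no positive solution for $\alpha<p_S-1$; see \cite{GS,SZ,HSW1}. The critical equation
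\begin{equation}\label{eq}
-\Delta_pu=u^{p_S-1},\qquad u>0,
\end{equation}
is solved on $\R^n$ by the Aubin--Talenti bubbles
\begin{equation}\label{bubble}
u(x)=\Big(a+b|x-x_0|^{\frac p{p-1}}\Big)^{-\frac{n-p}p},\qquad a,b>0,\quad n\Big(\frac{n-p}{p-1}\Big)^{p-1}ab^{p-1}=1.
\end{equation}
By a \emph{solution} we mean a positive weak solution in $W^{1,p}_{loc}\cap L^\infty_{loc}$. We fix $o\in M$, and write $r=\operatorname{dist}(o,\cdot)$, $B_R=B_R(o)$, and $|A|$ for the volume of a set $A$.

\subsection{Motivations and geometric background}

On $\R^n$ the bubbles are the only solutions. For $p=2$ this is due to Caffarelli, Gidas and Spruck \cite{CGS}. For general $p$ it was proved under finite energy in \cite{DMMS,V1,Sc}, for restricted ranges of $p$ in \cite{CMR,Ou,V2}, and in full by Zhang \cite{Zh}.

On manifolds with $\Ric\ge0$, the existence of a solution forces $M=\R^n$. The first results of this kind are in \cite{FMM,CM,CMR,CFP}. Sun and Wang \cite{SW} proved it when $p>n^2/(3n-2)$ for $n\le4$, when $p>(n^2+2)/(3n)$ for $n\ge5$, and for all $p$ under an integrability or decay condition on $u$. He, Sun and Wang \cite{HSW2} have now removed all these restrictions; see \cite{HSWW} for a subharmonic coefficient. The proof in \cite{HSW2} goes through a sup--inf inequality. It uses the full condition $\Ric\ge0$, in a gradient estimate and in comparison with radial functions.

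In the underlying Bochner formula, however, curvature appears only through $\Ric(\nabla u,\nabla u)$, and Obata's argument \cite{Ob} on a closed manifold uses the formula only after integration. This suggests the following question.

\begin{prob}\label{prob}
Does rigidity hold for arbitrary solutions of \eqref{eq} if $\Ric\ge0$ is replaced by $\Ric(\nabla u,\nabla u)\ge0$, or by a single integral inequality?
\end{prob}

For related results that allow some negative curvature, see \cite[Remark 1.6(vi)]{CFP} and \cite{WWZ}. We answer Problem~\ref{prob} affirmatively, for every $1<p<n$, under a condition on the metric that prescribes no sign for the curvature. Without any such condition the answer is negative for $n\ge3$.

\subsection{Main results}

As in \cite{SW}, put
\[
w=\Big(\frac{n-p}p\Big)^{\frac{p-1}p}u^{-\frac p{n-p}},\quad
f=\frac1w\Big(1+\frac{n(p-1)}p|\nabla w|^p\Big),\quad
\W=|\nabla w|^{p-2}\nabla w,\quad \E=\nabla\W-\frac fn\,\mathrm{Id}.
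\]
Then \eqref{eq} reads $\Div\W=f$. Fix a number $\beta$ with
\begin{equation}\label{beta}
\beta_0:=\frac{n-p}{p(n-1)}<\beta\le\beta_1:=\frac{n-p}{p-1},
\end{equation}
and define
\[
\cR_\beta=f^{\beta-1}w^{1-n}\Ric(\W,\W),\qquad
\cQ_\beta=f^{\beta-1}w^{1-n}\Big(\tr\E^2+\frac{\beta-1}f\ip{\E(\W)}{\nabla f}\Big).
\]
The function $\cR_\beta$ has the sign of $\Ric(\nabla u,\nabla u)$. We will see that $\cQ_\beta$ is comparable to $f^{\beta-1}w^{1-n}|\E|^2$.

\begin{defn}
Let $n\le d<n+1$ and $\Lambda\ge1$. An annulus $A=B_{R+s}\setminus\overline{B_R}$ is \emph{$(d,\Lambda)$-regular} if, whenever $0<t'\le t$ and $B_{\Lambda t}(x)\subset A$,
\begin{align}
|B_t(x)|&\le\Lambda(t/t')^d\,|B_{t'}(x)|,\tag{V}\label{V}\\
\fint_{B_t(x)}|\varphi-\varphi_{B_t(x)}|&\le\Lambda t\fint_{B_{\Lambda t}(x)}|\nabla\varphi|\qquad\text{for all }\varphi\in W^{1,1}(B_{\Lambda t}(x)).\tag{P}\label{P}
\end{align}
We say that $M$ satisfies $(H_\beta)$ if there are $d,\Lambda$ and a sequence $R_j\to\infty$ such that every annulus $B_{2R_j}\setminus\overline{B_{R_j}}$ is $(d,\Lambda)$-regular and $|B_{2R_j}|=O(R_j^{n+\beta})$.
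\end{defn}

By volume comparison and Buser's inequality \cite{Bu}, $(H_\beta)$ holds with $d=n$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\Ric\ge0$ outside a compact set;
\item $g$ is bi-Lipschitz equivalent to a complete metric with $\Ric\ge0$;
\item $\Ric\ge-K(1+r)^{-2}$ for some constant $K$, and $|B_R|=O(R^{n+\beta})$.
\end{enumerate}

\begin{main}\label{A}
Let $M$ satisfy $(H_\beta)$ and let $u$ be a solution of \eqref{eq} on $M$. If the negative part $\cR_\beta^-$ is integrable, then $\cR_\beta$ and $\cQ_\beta$ are integrable and
\begin{equation}\label{identity}
\int_M\cR_\beta=-\int_M\cQ_\beta\le0.
\end{equation}
The integrals vanish if and only if $M$ is isometric to $\R^n$ and $u$ is a bubble \eqref{bubble}.
\end{main}

Taking $\beta=\beta_1$ gives the following corollary. It contains the main theorem of \cite{SW} on \eqref{eq}, and \cite[Theorem 1.1]{HSW2}.

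\begin{cor}\label{cor}
Assume \textup{(a)}, or \textup{(b)}, or that $\Ric\ge-K(1+r)^{-2}$ and $|B_R|=O(R^{p(n-1)/(p-1)})$. If a solution of \eqref{eq} on $M$ satisfies $\Ric(\nabla u,\nabla u)\ge0$, then $M$ is isometric to $\R^n$ and $u$ is a bubble.
\end{cor}

In case (a), $\cR_\beta^-$ is continuous with compact support, so \eqref{identity} holds for every solution. For $p=2$ we may take $\beta=1$, which gives a simple obstruction.

\begin{cor}
Let $n\ge3$, and let $M$ have $\Ric\ge0$ outside a compact set and not be isometric to $\R^n$. Then every solution of $-\Delta u=u^{\frac{n+2}{n-2}}$ on $M$ satisfies
\[
\int_Mu^{-\frac2{n-2}}\Ric(\nabla u,\nabla u)<0.
\]
\end{cor}

Theorem~\ref{A} rests on a local estimate whose constant does not depend on the solution.

\begin{main}\label{B}
Let $A=B_{R+s}\setminus\overline{B_R}$ be $(d,\Lambda)$-regular, and let $u$ solve \eqref{eq} near $\overline{B_{R+s}}$. Then
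\[
\int_{B_R}\big(\cQ_\beta+\cR_\beta^+\big)\le C\int_{B_{R+s}}\cR_\beta^-+C\,\frac{|A|}{s^{n+\beta}},\qquad C=C(n,p,\beta,d,\Lambda).
\]
\end{main}

When $\Ric\ge0$ and $s=R$, the right side is at most $CR^{-\beta}$. So Theorem~\ref{B} is a quantitative form of rigidity even in that case.

The next result has hypotheses on the metric only. Let $S$ denote the scalar curvature.

\begin{main}\label{C}
For every $\Lambda_0\ge1$ there is $\varepsilon=\varepsilon(n,p,\Lambda_0)>0$ with the following property. Suppose that $S\ge1$, $|\Ric|+|\nabla S|\le\Lambda_0$ and $|B_R|=O(R^{p(n-1)/(p-1)})$. Suppose also that $\Ric\ge-\kappa g$ for a measurable function $\kappa$ with
\begin{equation}\label{kappa}
0\le\kappa\le\varepsilon,\qquad \int_M\kappa\phi^2\le\varepsilon\int_M|\nabla\phi|^2\quad\text{for all }\phi\in C_0^\infty(M).
\end{equation}
Then \eqref{eq} has no solution on $M$.
\end{main}

For example, let $g_0$ be the product metric on $\mathbb S^m\times\R^k$ with $m\ge2$ and $k\ge3$. By Hardy's inequality, Theorem~\ref{C} applies to every metric $g$ with $\sum_{i\le3}|\nabla^i(g-g_0)|\le\varepsilon'(1+r)^{-2}$, if $\varepsilon'$ is small.

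Finally, the hypotheses on the metric cannot simply be deleted from Corollary~\ref{cor}.

\begin{prop}\label{example}
For $n\ge3$ and $1<p<n$, there are a complete nonflat metric on $\R^n$ and a bounded solution of \eqref{eq} for this metric with $\Ric(\nabla u,\nabla u)\ge0$.
\end{prop}

We do not know whether the exponents $n+1$ and $n+\beta$ in $(H_\beta)$ are optimal, or whether \eqref{P} can be dispensed with.

\subsection{Strategy of proof}

We start from the divergence identity and the nonlinear Kato inequality of \cite{SW}, which build on \cite{Ob,GS,SZ,Ou}. Introduce the length scale $\ell=(w^{p-1}/f)^{1/p}$ and the weight $\omega=f^{\beta+1}w^{1-n}$. The identity gives
\[
\int(c\,\cQ_\beta+\cR_\beta)\eta^2\le C\int\omega\ell^2|\nabla\eta|^2.
\]
Where $\ell\gtrsim R$, the weight $\omega\ell^2$ has a universal pointwise bound. The difficulty is the set where $\ell\ll R$, that is, where $u$ concentrates. With a radial cutoff $\eta$ one needs a priori estimates on this set, and these cause the restrictions in \cite{Ou,SW}.

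We instead choose a cutoff that depends on the solution. The field $\W/f$ has length at most $C\ell$, and its divergence is close to $1$ where $|\E|/f$ is small. This limits the volume of $\{\ell\le\rho\}$. As $d<n+1$, that set cannot contain a curve of diameter much larger than $\rho$ unless $|\E|/f$ is substantial nearby. Hence $\eta$ can be chosen so that the contribution of $\{\ell\ll R\}$ is a small multiple of $\int\cQ_\beta$, which is then absorbed. No blow-up analysis, Harnack inequality or gradient estimate is used.

Section~\ref{s2} collects the identities. Section~\ref{s3} constructs the cutoff, and Section~\ref{s4} proves Theorem~\ref{B}. Section~\ref{s5} proves Theorems~\ref{A} and~\ref{C} and Proposition~\ref{example}.

\section{Preliminaries}\label{s2}

Let $q=p/(p-1)$ and $\gamma=n+\beta_1=p(n-1)/(p-1)$, so that $\gamma>2$. We drop the index $\beta$ from $\cQ$ and $\cR$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,p,\beta,d,\Lambda$.

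A solution is of class $C^1$, and is smooth outside the closed set $Z=\{\nabla u=0\}$; see \cite{Di,To}. In particular $f$ and $\W$ are continuous. The following pointwise facts are from \cite[Section 2]{SW}; see also \cite[Lemma 2.4]{HSW2}. They involve no curvature assumption.

\begin{lem}\label{pointwise}
Outside $Z$ we have $\ip{\nabla_\W\W}{\nabla|\W|}\ge0$ and
\begin{gather}
\nabla f=\frac nw\,\E^*(\nabla w),\label{df}\\
c|\E|^2\le\tr\E^2\le|\E|^2,\qquad 0\le\ip{\E(\W)}{\nabla f}\le(n-1)\frac{|\nabla w|^p}w\tr\E^2.\label{kato}
\end{gather}
\end{lem}

\begin{proof}
We recall the computation. In an orthonormal frame with $e_1=\nabla w/|\nabla w|$,
\[
\nabla\W=|\nabla w|^{p-2}\operatorname{diag}(p-1,1,\dots,1)\,\nabla^2w,
\]
which gives the first assertion. Differentiating $wf=1+\frac nq|\W|^q$ gives \eqref{df}. Write $E_{ij}=\ip{\E e_j}{e_i}$. Then $E_{1j}=(p-1)E_{j1}$ and $E_{ij}=E_{ji}$ for $i,j\ge2$, so
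\[
\tr\E^2=E_{11}^2+\sum_{i,j\ge2}E_{ij}^2+2(p-1)\sum_{j\ge2}E_{j1}^2,\qquad
\ip{\E(\W)}{\nabla f}=\frac{n|\nabla w|^p}w\Big(E_{11}^2+(p-1)\sum_{j\ge2}E_{j1}^2\Big).
\]
Since $\tr\E=0$, we have $\sum_{i,j\ge2}E_{ij}^2\ge E_{11}^2/(n-1)$, and \eqref{kato} follows.
\end{proof}

The next lemma is the weak form of the identity of \cite{SW}. The regularity argument is that of \cite[Lemmas 2.5 and 2.6]{HSW2}, repeated here because $\Ric$ has no sign.

\begin{lem}\label{weak}
We have $\W,f\in W^{1,2}_{loc}$ and $|Z|=0$. For every bounded, compactly supported $\phi\in W^{1,2}$,
\begin{equation}\label{weakid}
\int(\cQ+\cR)\phi=-\int f^{\beta-1}w^{1-n}\ip{\E(\W)}{\nabla\phi}.
\end{equation}
\end{lem}

\begin{proof}
Every smooth vector field $Y$ satisfies
\begin{equation}\label{ricci}
\Div\big(\nabla_YY-(\Div Y)Y\big)=\tr(\nabla Y)^2-(\Div Y)^2+\Ric(Y,Y).
\end{equation}
Together with Lemma~\ref{pointwise}, this gives $\Div(\nabla_\W\W)\ge c|\nabla\W|^2-C'$ outside $Z$, with $C'$ locally bounded. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Test the inequality with $\zeta^2\chi(|\W|/\tau)$, where $\zeta\in C_0^\infty$. The term containing $\chi'$ has a favourable sign by Lemma~\ref{pointwise}. Young's inequality and the limit $\tau\to0$ show that $\zeta\nabla\W$ is square integrable outside $Z$.

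The smooth fields $\chi(|\W|/\tau)\W$ are therefore bounded in $W^{1,2}_{loc}$, and they converge uniformly to $\W$. Thus $\W\in W^{1,2}_{loc}$, and so $f\in W^{1,2}_{loc}$. Almost everywhere on $Z$ we have $\nabla\W=0$, while $\Div\W=f>0$. Hence $|Z|=0$.

By approximation, \eqref{ricci} holds for $\W$ in distributions. Since $\E(\W)=\nabla_\W\W-f\W+\frac{n-1}nf\W$, we obtain from \eqref{df}
\[
\Div\E(\W)=\tr\E^2+\Ric(\W,\W)+\frac{n-1}w\ip{\E(\W)}{\nabla w}.
\]
Here $\E(\W)\in L^2_{loc}$ and the right side is in $L^1_{loc}$. So $f^{\beta-1}w^{1-n}\phi$ is an admissible test function, and it yields \eqref{weakid}.
\end{proof}

We now set
\[
\ell=w^{1/q}f^{-1/p},\qquad \V=\frac\W f,\qquad e=\frac{|\E|}f,\qquad \omega=f^{\beta+1}w^{1-n},\qquad h=\omega^{1/2}e.
\]
The functions $\ell$ and $\omega$ are positive, continuous and in $W^{1,2}_{loc}$, and $\cR=\omega\Ric(\V,\V)$.

\begin{lem}\label{scale}
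Almost everywhere,
\begin{gather}
\omega=\ell^{-\gamma}f^{\beta-\beta_1}\le\ell^{-n-\beta},\qquad |\V|\le C\ell,\qquad ch^2\le\cQ\le Ch^2,\label{size}\\
|\nabla\log f|\le\frac{Ce}\ell,\qquad |\nabla\ell|\le C(1+e),\label{grad}\\
\Big|\nabla\V-\frac1n\mathrm{Id}\Big|\le Ce,\qquad -Ce\le\ip{\V}{\nabla\log\ell}\le\frac1n+Ce.\label{field}
\end{gather}
The estimate for $\nabla\log f$ holds at every point outside $Z$.
\end{lem}

\begin{proof}
The formula for $\omega$ follows from $\gamma/p=1+\beta_1$. The bound for $\omega$ follows from $f\ell=(fw)^{1/q}\ge1$ and $\beta\le\beta_1$. The definition of $f$ gives
\begin{equation}\label{dw}
|\nabla w|^p\le\frac qn\,fw.
\end{equation}
Hence $|\V|\le C\ell$, $|\nabla\log w|\le C/\ell$, and $0\le\ip\V{\nabla\log w}\le q/n$. Now \eqref{df} gives $|\nabla\log f|\le Ce/\ell$. The rest of \eqref{grad} and \eqref{field} follows from
\[
\nabla\log\ell=\frac1q\nabla\log w-\frac1p\nabla\log f,\qquad
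\nabla_X\V=\frac Xn+\frac{\E(X)}f-\ip{X}{\nabla\log f}\V.
\]
Finally, \eqref{kato} and \eqref{dw} give $0\le f^{-1}\ip{\E(\W)}{\nabla f}\le(1-\beta_0)^{-1}\tr\E^2$. Since $\beta>\beta_0$, it follows that $\cQ$ is comparable to $f^{\beta-1}w^{1-n}|\E|^2=h^2$.
\end{proof}

\section{A capacity estimate}\label{s3}

In this section $A=B_{R+s}\setminus\overline{B_R}$ is $(d,\Lambda)$-regular and $u$ solves \eqref{eq} near $\overline{B_{R+s}}$. Our goal is the following estimate.

\begin{prop}\label{cap}
For every $\epsilon>0$ there is $\eta\in W^{1,2}(M)$ with $0\le\eta\le1$, $\eta=1$ on $B_R$, and compact support in $B_{R+s}$, such that
\[
\int\omega\ell^2|\nabla\eta|^2\le\epsilon\int_Ah^2+C_\epsilon\frac{|A|}{s^{n+\beta}}.
\]
The constant $C_\epsilon$ depends only on $\epsilon,n,p,\beta,d,\Lambda$.
\end{prop}

Put $A'=\{R+s/3\le r\le R+2s/3\}$ and $s_0=s/(30\Lambda)$. Conditions \eqref{V} and \eqref{P} apply to balls centred in $A'$ of radius at most $10s_0$. For $x\in A'$ define
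\[
\cM h(x)=\sup_{0<t\le s_0}\fint_{B_t(x)}h.
\]
This is a Borel function, and $\cM h\ge h$ outside $Z$ because $h$ is continuous there. By \eqref{V} and the Hardy--Littlewood maximal theorem,
\begin{equation}\label{HL}
\int_{A'}(\cM h)^2\le C\int_Ah^2.
\end{equation}

\begin{lem}\label{curve}
There are $K\ge8$ and $c_0>0$, depending only on $n,p,\beta,d,\Lambda$, with the following property. Let $0<\rho_0\le s_0/(3K)$ and
\[
G=\frac{\cM h}{\omega^{1/2}\ell}+\frac1{\rho_0}\mathbf 1_{\{\ell>\rho_0/4\}}.
\]
Then $\int_\Gamma G\ge c_0$ for every compact rectifiable curve $\Gamma$ in $A'$ of diameter at least $K\rho_0$.
\end{lem}

\begin{proof}
We will choose a large even integer $K$, and then a small $c_0$. Constants that may depend on $K$ are written $C_K$; no constant depends on $c_0$. Suppose that $\int_\Gamma G<c_0$, and parametrize $\Gamma$ by arclength.

\medskip
\noindent\textbf{Step 1: $f$ is almost constant on $\Gamma$.}
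Outside $Z$, \eqref{grad} gives $|\nabla\log f|\le CG$. On $Z$ we have $f=1/w$ and $\nabla w=0$. As $w$ is Lipschitz along $\Gamma$, the set $f(\Gamma\cap Z)\subset\R$ has measure zero. Therefore the interval $\log f(\Gamma)$ has length at most $Cc_0$. For small $c_0$ there is thus $f_0>0$ with
\[
f_0\le f\le2f_0\quad\text{on }\Gamma.
\]
By \eqref{dw}, the function $\tilde\ell=w^{1/q}f_0^{-1/p}$ is $C$-Lipschitz along $\Gamma$, and $\ell\le\tilde\ell\le2\ell$ on $\Gamma$. This implies:
\begin{itemize}
\item[$(*)$] if a subarc of length at least $t$ contains a point where $\ell>t$, then $\ell>t/4$ on a part of that subarc of length at least $ct$.
\end{itemize}
Apply $(*)$ with $t=\rho_0$ and use the second term of $G$. For small $c_0$ we conclude that $\ell\le\rho_0$ on $\Gamma$.

\medskip
\noindent\textbf{Step 2: choice of a scale.}
Let $\rho$ be the smallest of the numbers $\rho_0K^{-i}$, $i\ge0$, for which $\Gamma$ has a subarc $\Gamma'$ of diameter at least $K\rho$ on which $\ell\le\rho$. It exists by Step 1 and because $\min_\Gamma\ell>0$. By minimality, every subarc of diameter at least $\rho$ contains a point where $\ell>\rho/K$.

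Choose $z_0\in\Gamma'$ at distance at least $K\rho$ from another point of $\Gamma'$. For $i=1,\dots,K/2$, there is a subarc $\Gamma_i\subset\Gamma'$ that lies in and crosses the shell
\[
\{(2i-2)\rho\le\operatorname{dist}(z_0,\cdot)\le(2i-1)\rho\}.
\]
By $(*)$, we have $\ell>\rho/(4K)$ on a part of $\Gamma_i$ of length at least $c\rho/K$. That part contains a point $z_i$ with $G(z_i)\le CKc_0/\rho$. Put $\omega_0=\rho^{-\gamma}f_0^{\beta-\beta_1}$. Since $\rho/(4K)<\ell(z_i)\le\rho$, \eqref{size} gives
\begin{equation}\label{good}
\cM h(z_i)\le C_Kc_0\,\omega_0^{1/2}.
\end{equation}
The points $z_1,\dots,z_{K/2}$ have mutual distances at least $\rho$.

Let $D=\{\ell\le K\rho,\ f\le4f_0\}$. On $D$ we have $\omega\ge c\,\omega_0(\rho/\ell)^\gamma$, because $\beta\le\beta_1$. As $\gamma>2$, it follows that
\begin{equation}\label{eD}
(1+\rho/\ell)\,e\le C_K\,\omega_0^{-1/2}h\quad\text{on }D.
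\end{equation}

\noindent\textbf{Step 3: a lower bound for volume.}
Let $\psi(t)=\min\{1,(2-t/2)_+\}$, so that $\psi=1$ on $[0,2]$ and $\psi=0$ on $[4,\infty)$. Set
\[
\varphi=\psi(f/f_0)\,\psi(\ell/\rho),\qquad B=B_{K\rho}(z_0),\qquad \hat B=B_{2K\rho}(z_0).
\]
The function $\varphi$ is continuous and $\varphi(z_i)=1$ for $i\ge1$. By \eqref{grad} and \eqref{eD},
\[
|\nabla\varphi|\le C\rho^{-1}\big(1+C_K\omega_0^{-1/2}h\big).
\]
Let $0<\theta\le1/(2\Lambda)$. Apply \eqref{P} to the balls $B_{2^{-k}\theta\rho}(z_i)$ and sum over $k\ge0$; this is the usual telescoping argument \cite{HK}. With \eqref{V} and \eqref{good} it gives
\[
\Big|1-\fint_{B_{\theta\rho}(z_i)}\varphi\Big|\le C\theta\,(1+C_Kc_0).
\]
Fix $\theta$, independently of $K$, so that $C\theta\le1/4$, and require $C_Kc_0\le1$. Then each of these averages is at least $1/2$.

The $K/2$ balls $B_{\theta\rho}(z_i)$ are disjoint and lie in $B$. Since $\hat B\subset B_{3K\rho}(z_i)$, condition \eqref{V} shows that each has volume at least $cK^{-d}|\hat B|$. Hence
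\begin{equation}\label{lower}
\int_B\varphi\ge cK^{1-d}|\hat B|.
\end{equation}

\noindent\textbf{Step 4: an upper bound for volume.}
Let $m=(n+d-1)/2$. Since $d<n+1$, we have $0<d-1<m<n$. Define
\[
\Psi(t)=\big(\max\{t,1\}^{-m}-K^{-m}\big)_+ .
\]
Then $\Psi\le\min\{1,t^{-m}\}$, $\Psi=0$ for $t\ge K$, and $0\le-t\Psi'\le m(\Psi+K^{-m})$. Put $F=\psi(f/f_0)\Psi(\ell/\rho)$. By Lemma~\ref{scale},
\[
\Div(F\V)\ge\Big(1-\frac mn\Big)F-K^{-m}-Ce\,\mathbf 1_D.
\]
Test this with $\zeta^n$, where $0\le\zeta\le1$, $\zeta=1$ on $B$, $\zeta=0$ outside $\hat B$, and $|\nabla\zeta|\le1/(K\rho)$. With $t=\ell/\rho$, Young's inequality gives
\[
F|\V||\nabla\zeta^n|\le CF\,\frac tK\,\zeta^{n-1}\le\frac12\Big(1-\frac mn\Big)F\zeta^n+CF\Big(\frac tK\Big)^n.
\]
Moreover $F(t/K)^n\le K^{-m}$, because $F\le t^{-m}$ and $F=0$ for $t\ge K$. Also $\varphi\le CF$, as $K\ge8$. Therefore
\[
\int_B\varphi\le CK^{-m}|\hat B|+C\int_{\hat B\cap D}e.
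\]
We have $\hat B\subset B_{3K\rho}(z_1)\subset B_{4K\rho}(z_0)$ and $3K\rho\le s_0$. By \eqref{eD}, \eqref{good} and \eqref{V}, the last integral is at most $C_Kc_0|\hat B|$. Comparing with \eqref{lower}, we obtain
\[
cK^{1-d}\le CK^{-m}+C_Kc_0.
\]
Since $m>d-1$, this is false if $K$ is chosen large and then $c_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cap}]
We use the classical construction of a test function from line integrals. Take $\rho_0=\delta s$ in Lemma~\ref{curve}, where $0<\delta\le1/(90K\Lambda)$. A rectifiable curve from $o$ to $\{r\ge R+2s/3\}$ contains at least $c/\delta$ nonoverlapping subarcs in $A'$ of diameter at least $K\rho_0$. So for a suitable constant $C$, the Borel function $G_0=C\delta G\mathbf 1_{A'}\in L^2(M)$ has integral at least $1$ along every such curve. Define
\[
\eta(x)=\Big(1-\inf_\Gamma\int_\Gamma G_0\Big)_+,
\]
where $\Gamma$ runs over the rectifiable curves from $o$ to $x$. Then $\eta=1$ on $B_{R+s/3}$ and $\eta=0$ outside $B_{R+2s/3}$.

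On a complete separable metric space, such an infimum of line integrals of a nonnegative Borel function is measurable \cite{JJRRS}. By construction $G_0$ is an upper gradient of $\eta$. Hence $\eta\in W^{1,2}(M)$ and $|\nabla\eta|\le G_0$ almost everywhere; see \cite{HKST}. By \eqref{HL} and the bound $\omega\ell^2\le\ell^{2-n-\beta}$,
\[
\int\omega\ell^2|\nabla\eta|^2\le C\delta^2\int_{A'}(\cM h)^2+\frac C{s^2}\int_{A'\cap\{\ell>\delta s/4\}}\omega\ell^2
\le C\delta^2\int_Ah^2+C\delta^{2-n-\beta}\frac{|A|}{s^{n+\beta}}.
\]
It remains to take $\delta$ so small that $C\delta^2\le\epsilon$.
\end{proof}

\section{Integral inequalities}\label{s4}

Let $\eta\in W^{1,2}$ be bounded, nonnegative and compactly supported. Taking $\phi=\eta^2$ in \eqref{weakid} and using \eqref{size}, we get
\begin{equation}\label{flux}
\Big|\int(\cQ+\cR)\eta^2\Big|\le C\int h\,\eta\,\omega^{1/2}\ell\,|\nabla\eta|.
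\end{equation}
Since $\cQ\ge ch^2$, Young's inequality gives
\begin{equation}\label{cacc}
\int(ch^2+\cR)\eta^2\le C\int\omega\ell^2|\nabla\eta|^2.
\end{equation}

We also need the following iteration from \cite{GG}. Let $k>0$, and let $I\ge0$ be bounded on $[R,R+s]$ with
\[
I(t)\le2^{-k-1}I(t')+C_1+C_2(t'-t)^{-k}\qquad\text{for }R\le t<t'\le R+s.
\]
Applying this along $t_i=R+(1-2^{-i})s$ and summing, we find
\begin{equation}\label{iter}
I(R)\le2C_1+2^{k+1}C_2s^{-k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $I(t)=\int_{B_t}(h^2+\cR^+)$. By Lemma~\ref{weak}, $I(R+s)<\infty$. For $R\le t<t'\le R+s$, the annulus $B_{t'}\setminus\overline{B_t}$ is again $(d,\Lambda)$-regular. Insert the corresponding cutoff of Proposition~\ref{cap} into \eqref{cacc}. This gives
\[
I(t)\le C\epsilon\,I(t')+C\int_{B_{R+s}}\cR^-+CC_\epsilon\frac{|A|}{(t'-t)^{n+\beta}}.
\]
Choose $\epsilon$ with $C\epsilon=2^{-n-\beta-1}$. The theorem follows from \eqref{iter} and $\cQ\le Ch^2$.
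\end{proof}

\section{Rigidity results}\label{s5}

\subsection{Rigidity under an integral curvature condition}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorem~\ref{B} to $A_j=B_{2R_j}\setminus\overline{B_{R_j}}$ and let $j\to\infty$. By $(H_\beta)$, the functions $\cQ$, $h^2$ and $\cR^+$ are integrable on $M$.

Let $\eta_j$ be the cutoff of Proposition~\ref{cap} for $A_j$, with $\epsilon=1$. Then $\int\omega\ell^2|\nabla\eta_j|^2$ is bounded independently of $j$. As in Karp's argument \cite{Ka}, \eqref{flux} gives
\[
\Big|\int(\cQ+\cR)\eta_j^2\Big|\le C\Big(\int_{A_j}h^2\Big)^{1/2}\Big(\int\omega\ell^2|\nabla\eta_j|^2\Big)^{1/2}\longrightarrow0.
\]
Dominated convergence proves \eqref{identity}.

Suppose that the integrals in \eqref{identity} vanish. Then $\E=0$ almost everywhere, so $f$ is a positive constant by \eqref{df}. Thus $\nabla\W=(f/n)\mathrm{Id}$, the field $\W$ is smooth, and the Hessian of $\frac12|\W|^2$ is $(f/n)^2g$. By Tashiro's theorem \cite[Theorem 2]{Ta}, a complete manifold carrying a function whose Hessian is a positive constant multiple of $g$ is Euclidean. So $M=\R^n$ and $\W=(f/n)(x-x_0)$ for some $x_0$. Since $w=f^{-1}(1+\frac nq|\W|^q)$, the function $u$ has the form \eqref{bubble}, and the equation gives the relation between $a$ and $b$. The converse is clear, because $\cR=0$ on $\R^n$.
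\end{proof}

The two corollaries follow at once. For the second, note that when $p=2$ the function $\cR_1=w^{1-n}\Ric(\nabla w,\nabla w)$ is a positive constant times $u^{-2/(n-2)}\Ric(\nabla u,\nabla u)$.

\subsection{Nonexistence under positive scalar curvature}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $u$ is a solution. Take $\beta=\beta_1$, so that $\omega=\ell^{-\gamma}$, and put
\[
\lambda=\min\{\ell,1\},\qquad \Theta=\omega\lambda^2.
\]
We assume $\varepsilon\le1$, and in this proof constants may depend on $\Lambda_0$. We claim that, for small $\varepsilon$ and all $\eta$ as in Section~\ref{s4},
\begin{equation}\label{claim}
\int(h^2+\Theta)\eta^2\le C\int\omega\ell^2|\nabla\eta|^2.
\end{equation}

View $\Ric$ as an endomorphism. The contracted Bianchi identity and \eqref{field} give
\[
\Div\big(\Ric(\V)\big)=\tfrac12\ip{\nabla S}\V+\frac Sn+O(e),\qquad \Div\V=1+O(e).
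\]
Let $Y=2nS^{n-1}\Ric(\V)-S^n\V$. The terms containing $\ip{\nabla S}\V$ cancel in its divergence, so
\[
\Div Y\ge S^n-Ce-C|\Ric(\V)|,\qquad |Y|\le C\ell.
\]
The function $\Theta$ is a decreasing function of $\ell$. By Lemma~\ref{scale}, $\ip\V{\nabla\log\Theta}\le Ce$ and $|\nabla\log\Theta|\le C(1+e)/\ell$. Using $S\ge1$ and $|\Ric(\V)|\le C\ell$, we get
\[
\Div(\Theta Y)\ge\Theta\Big(1-Ce-\frac{C|\Ric(\V)|}\lambda\Big)\ge\frac\Theta2-Ch^2-C\omega|\Ric(\V)|^2.
\]
Every eigenvalue $\mu$ of $\Ric$ lies in $[-\kappa,\Lambda_0]$, and hence satisfies $\mu^2\le\Lambda_0(\mu+2\kappa)$. Therefore
\[
0\le\omega|\Ric(\V)|^2\le\Lambda_0\big(\cR+2\kappa\omega|\V|^2\big).
\]
Test the inequality for $\Div(\Theta Y)$ with $\eta^2$, and add a large multiple of \eqref{cacc}. We obtain
\begin{equation}\label{almost}
\int(h^2+\Theta)\eta^2\le C\int\kappa\omega\ell^2\eta^2+C\int\omega\ell^2|\nabla\eta|^2.
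\end{equation}
On $\{\ell\le1\}$ we have $\kappa\omega\ell^2\le\varepsilon\Theta$. On $\{\ell>1\}$ we have $\omega\ell^2\eta^2=\phi^2$, where $\phi=\omega^{1/2}\ell\lambda\eta$. By \eqref{grad},
\[
|\nabla\phi|^2\le C(\Theta+h^2)\eta^2+2\omega\ell^2|\nabla\eta|^2.
\]
So \eqref{kappa} gives
\[
\int\kappa\omega\ell^2\eta^2\le C\varepsilon\int(\Theta+h^2)\eta^2+2\varepsilon\int\omega\ell^2|\nabla\eta|^2.
\]
For small $\varepsilon$, \eqref{almost} now implies \eqref{claim}.

Put $I(R)=\int_{B_R}(h^2+\Theta)$. Since $\Ric\ge-g$, all annuli of width at most $1$ are $(n,\Lambda)$-regular with $\Lambda=\Lambda(n)$. Combining \eqref{claim}, Proposition~\ref{cap} and \eqref{iter} as in the proof of Theorem~\ref{B}, we find
\begin{equation}\label{poly}
I(R)\le C|B_{R+1}|=O(R^\gamma).
\end{equation}

Let $L>0$ and $R\ge\max\{1,1/L\}$. Considering the cases $\ell\le LR$ and $\ell>LR$ separately, we see that $\omega\ell^2R^{-2}\le L^2\Theta+L^{2-\gamma}R^{-\gamma}$. A radial cutoff in \eqref{claim} then gives
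\begin{equation}\label{last}
I(R)\le CL^2\big(I(2R)-I(R)\big)+C'L^{2-\gamma},
\end{equation}
where $C'$ depends also on the volume bound but not on $L$ or $R$. First choose $L$ with $CL^2=2^{-\gamma-1}$. Iterating \eqref{last} and using \eqref{poly} shows that $I$ is bounded. Now let $R\to\infty$ in \eqref{last} with $L$ arbitrary, and then let $L\to\infty$. We obtain $\int_M\Theta=0$, which is impossible since $\Theta>0$.
\end{proof}

\subsection{Failure of rigidity on general complete manifolds}

\begin{proof}[Proof of Proposition~\ref{example}]
Use coordinates $(t,y,z)\in\R\times\R\times\R^{n-2}$, and consider
\[
g=N^2dt^2+dy^2+\exp\Big(\frac{2\Phi}{n-2}\Big)|dz|^2,\qquad u=u(t),
\]
where $N$ and $\Phi$ are functions of $(t,y)$, and $N,\Phi,u$ are even in $t$. If $u'<0$ for $t>0$, then for $t>0$ equation \eqref{eq} is equivalent to
\begin{equation}\label{Phi}
\Phi_t=(p-1)\Big(\frac{N_t}N-\frac{u''}{u'}\Big)+N^pu^{p_S-1}|u'|^{1-p}.
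\end{equation}
For the unit vector $\nu=N^{-1}\partial_t$, the variation formula for the mean curvature of the slices $\{t=\mathrm{const}\}$ gives
\begin{equation}\label{ricnu}
\Ric(\nu,\nu)=-\frac1N\Big(\frac{\Phi_t}N\Big)_t-\frac{\Phi_t^2}{(n-2)N^2}-\frac{N_{yy}+\Phi_yN_y}N.
\end{equation}

For a small $t_0\in(0,1/4)$, let $u$ be the even solution on $|t|\le2t_0$ of
\[
\big(\exp(-t^2)|u'|^{p-2}u'\big)'=-\exp(-t^2)\,u^{p_S-1},\qquad u(0)=1,\quad u'(0)=0.
\]
It is obtained by contraction from the integrated equation. Extend it to a positive even function that is smooth with $u'<0$ for $t>0$, and is a constant multiple of $\exp(-t)$ for large $t$. Let $\chi$ be smooth, even, and nondecreasing on $[0,\infty)$. We require that $\chi$ vanish exactly on $[-t_0,t_0]$ and equal $1$ for large $|t|$. Set
\[
N=1+\tfrac12\chi(t)\arctan y\in[\tfrac15,2].
\]
For a constant $k>0$, define $\Phi$ by \eqref{Phi} and $\Phi(0,y)=-k(y+y^3/3)$. For $|t|\le t_0$ this gives $\Phi=-t^2-k(y+y^3/3)$. Hence $g$ is smooth, and $u$ is a weak solution across $t=0$ as well. The metric is complete, being a warped product of complete manifolds.

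Write $\Phi=\Phi^0-k(y+y^3/3)$, where $\Phi^0$ does not depend on $k$. For large $t$, the function $u^{p_S-1}|u'|^{1-p}$ is a multiple of $\exp(-(p_S-p)t)$. It follows that $\Phi^0_t$, $\Phi^0_{tt}$ and $\Phi^0_y$ are bounded. By \eqref{ricnu},
\[
\Ric(\nu,\nu)=P(t,y)+\frac{k\chi(t)}{2N},
\]
where $P$ is bounded, independent of $k$, and continuous in $t$ uniformly in $y$. For $|t|\le t_0$ we have $P=2-4t^2/(n-2)>1$. So $P>0$ for $|t|\le t_1$, with some $t_1>t_0$. For $|t|\ge t_1$ we have $\chi\ge\chi(t_1)>0$. Thus $\Ric(\nu,\nu)>0$ everywhere when $k$ is large. Since $\nabla u$ is parallel to $\nu$, the proposition follows.
\end{proof}

\end{document}
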